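\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{game}[thm]{Game}
\numberwithin{equation}{section}

\newcommand{\pebbleleft}{\mathsf{Pebble\text{-}Left}}
\newcommand{\pebbleright}{\mathsf{Pebble\text{-}Right}}
\newcommand{\splitleft}{\mathsf{Split\text{-}Left}}
\newcommand{\splitright}{\mathsf{Split\text{-}Right}}
\newcommand{\swap}{\mathsf{Swap}}
\newcommand{\close}{\mathsf{Close}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Form}{\mathsf{Form}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Syntactic Games with a Single Move}
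\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Syntactic games are combinatorial games, played on two sets of structures, that capture both the number of variables and an arbitrary compositional measure of first-order formulas. This is the fundamental theorem of Carmosino, Fagin, Immerman, Kolaitis, Lenchner, and Sengupta; its principal instance concerns the quantifier-variable tree game and the number of quantifiers. In this paper, we give a simpler proof. Once every structure carries a sign recording its side, one table describes both the truth definition of first-order logic and all six moves of the game, including the move that closes a leaf. Each direction of the theorem then follows from an invariant, checked with no case distinction. The same argument shows that Duplicator's oblivious strategy is optimal. The rules of the games are unchanged, the structures and sets may be infinite, and the measure need not be monotone.
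\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Games played on two \emph{sets} of structures can measure resources that are invisible to quantifier rank. The multi-structural game \cite{Imm81,FLRV25} counts quantifiers, while the games of Adler and Immerman \cite{AI03} and of Hella and V\"a\"an\"anen \cite{HV15} measure formula size. V\"a\"an\"anen and Wang \cite{VW13} considered general complexity measures for infinitary formulas. In \cite{CFI24}, Carmosino et al.\ introduced the \emph{quantifier-variable tree} (QVT) game and showed that it captures the number of quantifiers together with the number of variables \cite[Theorem~5.6]{CFI24}. They obtained this from their Syntactic Game Fundamental Theorem \cite[Theorem~6.7]{CFI24}, in which any compositional measure may replace the number of quantifiers.

The proof in \cite{CFI24} consists of two inductions, one on closed game trees and one on formulas. Each has a base case and five further cases, two of which follow by duality. The first induction appeals to optimal play by Duplicator, and a separate argument later shows that the \emph{oblivious} strategy, in which she makes all possible replies, is optimal \cite[Proposition~6.8]{CFI24}. Going through the moves once in each direction is also how the corresponding theorems for related games are proved \cite{HV15,FT25,Pfa26}.

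In this paper, we prove both theorems by treating the six moves as one. In every move, each structure has a set of \emph{options} for passing to a child node. For some structures Spoiler selects one option, and for the others he must be prepared for all of them. Partitioning a side and placing a pebble are both selections of this kind. So is closing a leaf: there are no options, and Spoiler is required to select one exactly for those structures on which his atomic formula is wrong. The truth definition has the same ``some or all'' form, with the same options.

The original proof is already elementary, and the saving is in its structure. The individual connectives now occur only in a table that restates the definitions, one structure at a time. The reasoning about sets of structures and strategies is done once per direction. It needs no induction on game trees, no combination of strategies for subgames, and no notion of optimal play, and it makes the separate proof about the oblivious strategy unnecessary.

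The ingredients have well-known sources. The table is that of Hintikka's evaluation game \cite{Hin73}, and the use of signs to merge dual cases follows Smullyan \cite{Smu68}. Passing from one structure to a set of structures is, in essence, the subset construction for alternating tree automata; Krogmeier and Madhusudan \cite{KM22} use automata on parse trees to search for separating formulas with $k$ variables. The correspondence between winning plays and parse trees appears in \cite{AI03,GS05}. The oblivious strategy is built into the quantifier moves of \cite{HV15} and is discussed in \cite{HVi19,HL24}. The closest precedent for a single move is the work of Kuusisto, Moreno, and Selin \cite{KMS26}, who obtain one by regarding connectives as minor quantifiers. Their games are designed for generalized quantifiers that need not be monotone, and differ from the classical games. The contribution here is the observation that the syntactic game, with its own rules and its closing move included, already has a single move, and the proof that results.

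\section{Preliminaries}\label{sec:prelims}

Fix a schema $\tau$ of relation and constant symbols, and a number $k\in\N$. Equality counts as a binary relation symbol, and universes are nonempty. All variables come from $\{x_1,\ldots,x_k\}$, and $\FO^k(\tau)$ denotes the set of first-order formulas in these variables. For a set $W$ of variables, $\Form(W)$ consists of the formulas in $\FO^k(\tau)$ whose free variables lie in $W$.

\subsection{Pebbled structures}

A \emph{pebbled structure}, or \emph{board}, with \emph{domain} $W$ is a pair $p=(\mathbf{A},\alpha)$, where $\mathbf{A}$ is a $\tau$-structure with universe $A$ and $\alpha\colon W\to A$. The variables serve as pebble colors. For $a\in A$, the board $p[x\mapsto a]$ is obtained by assigning, or reassigning, $x$ to $a$. A plain structure is a board with empty domain.

\begin{defi}
Let $\cA$ and $\cB$ be sets of boards with domain $W$. A formula $\phi\in\Form(W)$ \emph{separates} $(\cA,\cB)$ if it holds on all boards in $\cA$ and on no board in $\cB$.
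\end{defi}

\subsection{Formulas and measures}

A \emph{head} is an atomic formula (of arity $0$), one of $\lnot$, $\exists x$, $\forall x$ (of arity $1$), or one of $\lor$, $\land$ (of arity $2$). Every formula can be written uniquely as $c(\phi_1,\ldots,\phi_n)$, where $c$ is a head of arity $n$. We write $|\phi|$ for the number of occurrences of heads in $\phi$.

A head is \emph{available at $W$} unless it is an atomic formula with a variable outside $W$. Put $W^c=W\cup\{x\}$ if $c$ is $\exists x$ or $\forall x$, and $W^c=W$ otherwise. The definition of free variables then reads
\begin{equation}\label{eq:free}
c(\phi_1,\ldots,\phi_n)\in\Form(W)
\iff
c\text{ is available at }W\text{ and every }\phi_i\in\Form(W^c).
\end{equation}

\begin{defi}
A function $f\colon\FO^k(\tau)\to\N$ is a \emph{compositional syntactic measure} if it is given by \emph{helper functions} $h_c\colon\N^n\to\N$, one for each head $c$ of arity $n$, via
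\begin{equation}\label{eq:measure}
f(c(\phi_1,\ldots,\phi_n))=h_c(f(\phi_1),\ldots,f(\phi_n)).
\end{equation}
\end{defi}

For atomic $c$, the helper $h_c$ is just a number. In \cite{CFI24} this number depends only on the relation symbol, and $h_{\exists x}$ and $h_{\forall x}$ do not depend on $x$; we will not need these restrictions. The \emph{quantifier count} $f_q$ is the measure with $h_c(s_1,\ldots,s_n)=s_1+\cdots+s_n$, plus $1$ if $c$ is a quantifier.

\section{The QVT Game and the Syntactic Game}\label{sec:games}

We recall the two games of \cite{CFI24}. They have the same moves and differ only in their counters.

\subsection{Game trees and moves}

Spoiler (he) and Duplicator (she) build a tree. Each node has a domain $W$, a \emph{left} and a \emph{right} set of boards with domain $W$, and a \emph{counter} in $\N$. In the game on $(\cA,\cB)$ with parameter $r$, the tree starts as a single \emph{open} leaf with sides $\cA$ and $\cB$ and counter $r$.

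On each turn, Spoiler selects an open leaf $X$, say with domain $W$, and a head $c$ available at $W$, say of arity $n$. He then makes a \emph{$c$-move}. The node $X$ ceases to be open and receives $n$ open children $X_1,\ldots,X_n$ with domain $W^c$, as follows.
\begin{itemize}
\item $\pebbleleft$ ($c=\exists x$). Spoiler replaces each left board $p$ by one board $p[x\mapsto a]$. Duplicator, who may make copies, replaces each right board $p$ by a nonempty set of boards $p[x\mapsto a]$. The results form the sides of $X_1$.
\item $\pebbleright$ ($c=\forall x$). The same, with Spoiler on the right and Duplicator on the left.
\item $\splitleft$ ($c=\lor$). Spoiler partitions the left side into two parts, which become the left sides of $X_1$ and $X_2$. Both children inherit the right side.
\item $\splitright$ ($c=\land$). The same, with left and right exchanged.
\item $\swap$ ($c=\lnot$). The child $X_1$ has the sides of $X$ in reverse order.
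\item $\close$ ($c$ atomic). This is allowed only if $c$ separates the sides of $X$. There are no children.
\end{itemize}
Spoiler wins if no open leaf remains after finitely many moves. Duplicator wins all other plays, whether they are infinite or leave Spoiler without a move. She plays \emph{obliviously} if she always replaces $p$ by the set of all boards $p[x\mapsto a]$.

We have made two conventions explicit. A part of a partition may be empty, as it may be in the strategy for disjunctions in \cite{CFI24}. Also, a node records its domain, so that the domain is defined even when both sides are empty.

\subsection{The quantifier-variable tree game}

\begin{game}\label{game:qvt}
In the game $\mathcal{QVT}(r,k)$, the counters obey the following rules at a node with counter $s$. A pebble move requires $s\ge1$ and gives the child the counter $s-1$. In a split move, Spoiler gives the children counters with sum $s$. A $\swap$ move preserves the counter, and $\close$ places no condition on it.
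\end{game}

\begin{thm}[Equivalence theorem for QVT \cite{CFI24}]\label{thm:qvt}
Let $\cA$ and $\cB$ be sets of $\tau$-structures. Spoiler has a winning strategy in $\mathcal{QVT}(r,k)$ on $(\cA,\cB)$ if and only if some sentence of $\FO^k(\tau)$ with at most $r$ quantifiers separates $(\cA,\cB)$.
\end{thm}

When $k\geq1$, one may replace ``at most'' by ``exactly'', by adding vacuous quantifiers.

\subsection{The syntactic game}

\begin{game}\label{game:sg}
Let $f$ be a compositional syntactic measure. In the game $\mathcal{SG}(r,k;f)$, to make a $c$-move at a node with counter $s$, Spoiler must give the children counters $s_1,\ldots,s_n$ such that $h_c(s_1,\ldots,s_n)=s$. For $\close$, this is the requirement $h_c=s$.
\end{game}

\begin{thm}[Syntactic Game Fundamental Theorem \cite{CFI24}]\label{thm:main}
Let $f$ be a compositional syntactic measure, and let $\cA$ and $\cB$ be sets of boards with a common domain. Spoiler has a winning strategy in $\mathcal{SG}(r,k;f)$ on $(\cA,\cB)$ if and only if some $\phi\in\FO^k(\tau)$ with $f(\phi)=r$ separates $(\cA,\cB)$.
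\end{thm}

\section{Proof of the Fundamental Theorem}\label{sec:proof}

\subsection{Signed boards and their options}

We regard the two sides of a node as one set of \emph{signed boards}, writing $+p$ for a board $p$ on the left and $-p$ for a board $p$ on the right. A formula is \emph{correct} on $+p$ if it holds on $p$, and correct on $-p$ if it fails on $p$. Thus, a formula separates the sides exactly when it is correct on every signed board of the node.

For each head $c$, Table~\ref{tab:options} lists the \emph{options} of a signed board $\varepsilon p$ and says whether Spoiler \emph{owns} it. An option is a pair $(i,e)$, where $e$ is a signed board. In the game, $i$ refers to a child; in a formula, it refers to an immediate subformula. We call $(i,e)$ \emph{good} for $c(\phi_1,\ldots,\phi_n)$ if $\phi_i$ is correct on $e$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
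Head $c$ & Move & Options of $\varepsilon p$ & Spoiler owns $\varepsilon p$\\
\midrule
$\exists x$ & $\pebbleleft$ & $(1,\varepsilon p[x\mapsto a])$, for each element $a$ & if $\varepsilon=+$\\
$\forall x$ & $\pebbleright$ & $(1,\varepsilon p[x\mapsto a])$, for each element $a$ & if $\varepsilon=-$\\
$\lor$ & $\splitleft$ & $(1,\varepsilon p)$ and $(2,\varepsilon p)$ & if $\varepsilon=+$\\
$\land$ & $\splitright$ & $(1,\varepsilon p)$ and $(2,\varepsilon p)$ & if $\varepsilon=-$\\
$\lnot$ & $\swap$ & $(1,(-\varepsilon)p)$ & never\\
atomic & $\close$ & none & if $c$ is not correct on $\varepsilon p$\\
\bottomrule
\end{tabular}
\medskip
\caption{The truth definition and the rules of the game.}\label{tab:options}
\end{table}

The next lemma records the two ways of reading the table.

\begin{lem}\label{lem:table}
Let $X$ be an open leaf with domain $W$, and let $c$ be a head available at $W$. Then the following hold.
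\begin{enumerate}[label=\textup{(\alph*)}]
\item A formula $\phi=c(\phi_1,\ldots,\phi_n)\in\Form(W)$ is correct on a signed board that Spoiler owns if and only if \emph{some} option of that board is good for $\phi$. It is correct on any other signed board if and only if \emph{every} option of that board is good for $\phi$.
\item Counters aside, Spoiler's part in a $c$-move at $X$ is to select one option for each signed board he owns. Such a board \emph{sends} the selected option. Every other signed board sends a subset of its options, and sends all of them if Duplicator plays obliviously. The signed boards of $X_i$ are those $e$ for which $(i,e)$ is sent.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In the first five rows, this is the clause for $c$ in the definition of truth when $\varepsilon=+$, and the same clause with both sides negated when $\varepsilon=-$. In the last row there are no options, so ``some'' is false and ``every'' is true, in agreement with the definition of ownership.

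(b) To place a pebble is to select an element $a$, and Duplicator's copies realize a set of options, which is the full set if she is oblivious. To partition a side is to select $1$ or $2$ for each of its boards, while each board of the other side goes to both children. A $\swap$ move reverses all signs. In the last row, Spoiler can make his selections exactly when he owns no signed board of $X$, that is, when $c$ separates the sides of $X$.
\end{proof}

\subsection{The two strategies}

A formula $\phi$ \emph{solves} a node with domain $W$ and counter $s$ if $\phi\in\Form(W)$, $f(\phi)=s$, and $\phi$ is correct on every signed board of the node. Theorem~\ref{thm:main} asserts that Spoiler has a winning strategy exactly when the root has a solution. Duplicator will keep some open leaf unsolvable, and Spoiler will keep every open leaf solved.

\begin{proof}[Proof of Theorem~\ref{thm:main}]\hfill

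$(\Longrightarrow:)$ Suppose that the root has no solution, and let Duplicator play obliviously. Consider a $c$-move at a node $X$ such that every child $X_i$ has a solution $\phi_i$, and put $\phi=c(\phi_1,\ldots,\phi_n)$. Every option that was sent is good for $\phi$. Each signed board owned by Spoiler sent one of its options, and each of the others sent all of its options. By Lemma~\ref{lem:table}(a), $\phi$ is correct on all these boards, and so it solves $X$ by \eqref{eq:free} and \eqref{eq:measure}. Consequently, every move at an unsolvable leaf creates an unsolvable child. There is therefore an unsolvable open leaf at every stage, and Duplicator wins.

$(\Longleftarrow:)$ Suppose that $\psi$ solves the root. Spoiler keeps each open leaf labeled with a solution, starting with $\psi$. On his turn he takes any open leaf, say with label $\phi=c(\phi_1,\ldots,\phi_n)$. By Lemma~\ref{lem:table}(a), each signed board he owns has a good option, and the others have only good options. He makes the $c$-move that selects good options and uses the counters $f(\phi_1),\ldots,f(\phi_n)$; this is legal by \eqref{eq:free} and \eqref{eq:measure}. Whatever Duplicator does, only good options are sent. Hence $\phi_i$, which lies in $\Form(W^c)$ for the domain $W$ of the leaf, solves the $i$th child and becomes its label. Each move lowers the total number of heads in the labels of open leaves by one, so no open leaf remains after $|\psi|$ moves.
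\end{proof}

Both arguments include the case $n=0$; in particular, the first shows that an unsolvable leaf cannot be closed. When there are infinitely many boards, Spoiler's selection of witnesses uses the axiom of choice, as it does in \cite{CFI24}.

\subsection{Consequences}

The QVT game is $\mathcal{SG}(r,k;f_q)$, except that Spoiler may close a leaf without having used up its counter. This changes only the arithmetic.

\begin{proof}[Proof of Theorem~\ref{thm:qvt}]
In the definition of a solution, replace $f(\phi)=s$ by $f_q(\phi)\le s$. The preceding proof uses the counter rule once in each direction. In the first, the inequalities $f_q(\phi_i)\le s_i$ give $f_q(\phi)\le s$, because the helpers of $f_q$ are monotone and atomic formulas have value $0$. In the second, if $n\geq1$, Spoiler takes the counters $f_q(\phi_i)$ and adds the surplus $s-f_q(\phi)$ to the first one, which satisfies the rules of Game~\ref{game:qvt}. If $n=0$, there is no condition on the counter.
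\end{proof}

We have also proved \cite[Propositions~5.7 and~6.8]{CFI24} along the way.

\begin{cor}
In every instance of Game~\ref{game:qvt} or Game~\ref{game:sg}, either Spoiler has a winning strategy or the oblivious strategy wins for Duplicator. In particular, if she has any winning strategy, then the oblivious one wins.
\end{cor}

\begin{proof}
The root either has a solution or has none.
\end{proof}

\section{Open Problems \& Future Directions}

Duplicator's invariant refers to all formulas at once, so it does not by itself yield lower bounds. For those, one needs a combinatorial property of nodes that every move passes on to some child. Vinall-Smeeth \cite{Vin24} has used the QVT game to prove lower bounds on unordered structures. Can the single move simplify such arguments, or help on ordered structures?

Carmosino et al.\ also ask which fragment of first-order logic is captured by their hereditary multi-structural game with repebbling. Its winning condition depends on the histories of \emph{pairs} of boards, whereas Table~\ref{tab:options} treats one board at a time, so the present proof does not apply. Is there a similar table for pairs?

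\end{document}
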